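\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inj}[1]{{/}#1{\backslash}}
\newcommand{\pro}[1]{{\backslash}#1{/}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A Grothendieck theorem for polynomials]{A Grothendieck theorem for polynomials of every degree and the symmetric Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Grothendieck's theorem, in the noncommutative form of Pisier and Haagerup, to polynomials of arbitrary degree. For every $n$-homogeneous polynomial $P$ on a $C^*$-algebra, $n\ge2$, there is a state $\varphi$ such that
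$|P(x)|\le \kappa n^3\|P\|\,\|x\|^{n-2}\varphi(x^*x+xx^*)$,
with $\kappa$ a universal constant. The exponents of the two norms of $x$ are optimal. We obtain versions for multilinear forms, for bounded holomorphic functions and for polynomials with values in spaces of finite cotype. We also show that every polynomial from a $C^*$-algebra into a space not containing $c_0$ is strong$^*$ continuous on bounded sets. As an application, the largest injective s-tensor norm has the symmetric Radon--Nikod\'ym property in every order, and hence so does every natural s-tensor norm. Together with an example of an s-tensor norm without this property, this answers two questions of Carando and Galicer.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Grothendieck \cite{Gro} states that every bounded bilinear form on $C(K)$ is dominated by the norm of $L_2(\mu)$ for some probability measure $\mu$. Pisier \cite{Pis78} and Haagerup \cite{Haa} proved that the same is true on $C^*$-algebras, with a state in place of the measure. Grothendieck's theorem identifies the largest injective tensor norm of order two with a Hilbertian norm, and much of the metric theory of tensor products rests on it. In higher orders, basic questions about the corresponding norm have remained open. Carando and Galicer \cite{CG1} introduced the symmetric Radon--Nikod\'ym property (sRN property), and proved that for a projective s-tensor norm with this property the associated maximal and minimal polynomial ideals agree on Asplund spaces. They asked whether every s-tensor norm has the sRN property and, more specifically, whether the largest injective one, $\inj{\pi_s}$, has it. This was the case missing from the list of natural s-tensor norms.

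The literal extension of Grothendieck's theorem to degree $n\ge3$ is false: a cubic polynomial on $C(K)$ need not be dominated by any $L_p(\mu)$ norm with $p<\infty$. Other trilinear extensions were disproved in \cite{PWPVJ,BP}. On the positive side there is the inequality of Blei \cite{Ble} and Tonge \cite{Ton} (see also \cite{BPV}). For an $n$-homogeneous polynomial on $C(K)$ it reads
\[
\sum_k|P(x_k)|\le C^n\|P\|\,\Big\|\sum_k|x_k|^2\Big\|_\infty^{n/2}.
\]
For $n\ge3$ its two sides grow at different rates when the family $(x_k)$ is repeated, so the usual separation argument does not produce a dominating measure.

The purpose of this article is to prove that such a measure, or state, exists in every degree. Our main result (Theorem~\ref{main}) is that each $n$-homogeneous polynomial on a $C^*$-algebra, $n\ge2$, admits a state $\varphi$ with
\[
|P(x)|\le \kappa\, n^3\,\|P\|\,\|x\|^{n-2}\,\varphi(x^*x+xx^*)\qquad\text{for all }x.
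\]
For $n=2$ this is the theorem of Grothendieck, Pisier and Haagerup for quadratic forms. For $n\ge3$ it is, as far as we know, new even on the spaces $\ell_\infty^N$, and it implies every valid inequality of the same shape on $C(K)$ spaces (Proposition~\ref{sharp}). In the inequality of Blei and Tonge it lowers the exponent $n/2$ to $1$ when $\|x_k\|\le1$ and, for complex scalars, replaces the exponential constant by a cubic one. The polynomial growth lets us sum over the degrees and obtain a Grothendieck theorem for bounded holomorphic functions.

As an application, we prove that $\inj{\pi_s}$ has the sRN property in every order (Theorem~\ref{sRN}). Hence the Lewis-type theorem of \cite{CG1} applies to all natural s-tensor norms. Injectivity alone does not explain this, since for $n\ge3$ we exhibit an injective s-tensor norm without the sRN property. We also treat vector-valued polynomials. There is a quantitative domination when the range has finite cotype, and there is strong$^*$ continuity on bounded sets as soon as the range does not contain $c_0$.

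The main step is a domination theorem for summing polynomials (Theorem~\ref{dom}). Its proof perturbs an extremal family, as in Pisier's theorem on $(q,p)$-summing linear operators \cite{Pis86}. The state is read off at a point where a norm is attained, as in \cite{Haa,Pis86}. In the linear case the loss caused by the perturbation is exactly a value of that state. For polynomials there are higher order terms, and the new point is that Harnack's inequality bounds their total effect by the first order term.

Section~\ref{prelim} fixes the notation and recalls the tools we need. In Section~\ref{statement} we state the main theorem, show that it is sharp and derive its first consequences. Section~\ref{tensor} deals with the sRN property. Section~\ref{domination} contains the domination theorem and the vector-valued results. The proof of the main theorem is given in Section~\ref{proof}, which ends with two questions.

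General references are \cite{DF,Flo} for tensor norms, \cite{Din} for polynomials and holomorphic functions, and \cite{Pis12} for Grothendieck's theorem.

\section{Preliminaries}\label{prelim}

All $C^*$-algebras are complex and non-zero, and their direct sums carry the maximum norm. Polynomials are continuous, and $\|P\|$ is the supremum of $P$ on the unit ball. For a state $\varphi$ on a $C^*$-algebra $A$ we put
\[
\|x\|_\varphi=\varphi(x^*x+xx^*)^{1/2}.
\]
These seminorms define the \emph{strong$^*$ topology} of $A$, which is the restriction of the $\sigma$-strong$^*$ topology of $A''$. On $C(K)$ we have $\|x\|_\varphi^2=2\int|x|^2d\mu$ for a probability measure $\mu$.

A finite family $(x_k)$ in $A$ will be called \emph{admissible} if
\[
\Big\|\sum_k x_k^*x_k\Big\|\le1\qquad\text{and}\qquad\Big\|\sum_k x_kx_k^*\Big\|\le1 .
\]
In this case $\|x_k\|\le1$ for all $k$, and $\sum_k\|x_k\|_\varphi^2\le2$ for every state $\varphi$. We use the noncommutative Grothendieck theorem \cite{Haa} in the following form: if $V$ is a bounded bilinear form on $A\times A$ and $(x_k)$, $(y_k)$ are admissible, then
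\begin{equation}\label{GT}
\sum_k|V(x_k,y_k)|\le2\|V\|.
\end{equation}

We also need the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}. We include the truncation argument of Haagerup and Musat \cite{HM}, which works in any $C^*$-algebra. The coordinate functions on $\{-1,1\}^m$ are denoted by $r_k$, and $\E$ is the uniform average.

\begin{lemma}\label{khin}
If $(x_k)_{k\le m}$ is admissible, there is $Z:\{-1,1\}^m\to A$ such that $\|Z\|_\infty\le4$ and $\E(r_kZ)=x_k$ for all $k$.
\end{lemma}

\begin{proof}
Suppose first that the $x_k$ are self-adjoint and $\|\sum x_k^2\|\le\sigma^2$, with $\sigma>0$. For $S=\sum r_kx_k$ we have
\[
\E S^4\le\sum_{i,j}\big(x_i^2x_j^2+x_ix_j^2x_i+x_ix_jx_ix_j\big)\le3\sigma^4,
\]
where the last term is estimated by $w^2+w^{*2}\le ww^*+w^*w$ with $w=x_ix_j$. Let $\tau(t)=\max\{-\sigma,\min\{t,\sigma\}\}$ and $W=S-\tau(S)$. Since $|t-\tau(t)|\le t^2/(4\sigma)$, we get $\E W^2\le\sigma^2/4$. The self-adjoint elements $x_k'=\E(r_kW)$ satisfy $\sum (x_k')^2\le\E W^2$ by Parseval's identity, and $x_k=\E(r_k\tau(S))+x_k'$. Repeating this with $(x_k')$ and $\sigma/2$, and so on, gives a function $Z$ with $\|Z\|_\infty\le2\sigma$ and the required coefficients. In the general case, apply this with $\sigma=1$ to the real parts and to the imaginary parts of the $x_k$.
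\end{proof}

Tensor norms and s-tensor norms are finitely generated, and are taken over $\mathbb R$ or $\mathbb C$. As in \cite{CG1}, $\inj{\beta}$ and $\pro{\beta}$ are the injective and projective associates of $\beta$. Thus $\inj{\pi}$ is the norm induced on $E_1\otimes\dots\otimes E_n$ by the projective tensor product of the spaces $\ell_\infty(B_{E_j'})$. Equivalently,
\begin{equation}\label{hull}
\inj{\pi}(z)=\sup\pi\big((U_1\otimes\dots\otimes U_n)z\big),
\end{equation}
where the supremum runs over all $N$ and all contractions $U_j:E_j\to\ell_\infty^N$. Indeed, such contractions extend to $\ell_\infty(B_{E_j'})$, and the identity of this space is a pointwise limit of norm one projections onto isometric copies of spaces $\ell_\infty^N$. The same formula holds for $\inj{\pi_s}$, with $\pi_s$ and a single operator $U$. Since $\pi_s$ and $\pi$ are equivalent on symmetric tensors, so are $\inj{\pi_s}$ and $\inj{\pi}$.

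An s-tensor norm $\beta$ of order $n$ has the \emph{sRN property} if the canonical isometric embedding
\[
J:\widetilde\otimes^{n,s}_\beta\ell_1\longrightarrow\big(\widetilde\otimes^{n,s}_{\beta'}c_0\big)'
\]
is onto. The definition for full tensor norms is analogous. For a finite interval $I\subset\mathbb N$, let $\Pi_I$ be the coordinate projection of $\ell_1$, and put $\Pi_N=\Pi_{[1,N]}$. A sequence $(z_N)$ of tensors over $\ell_1$ is \emph{coherent} if $z_N=\Pi_N^{\otimes n}z_{N+1}$ for all $N$.

\begin{remark}\label{crit}
A norm $\beta$ has the sRN property if and only if every $\beta$-bounded coherent sequence is $\beta$-Cauchy. In particular, the property depends only on the equivalence class of $\beta$ on $\ell_1$.
\end{remark}

To see this, restrict a functional on $\widetilde\otimes^{n,s}_{\beta'}c_0$ to the $1$-complemented subspaces $\otimes^{n,s}\ell_\infty^N$, whose union is dense. This identifies the dual space with the set of $\beta$-bounded coherent sequences. The functional $Jz$ corresponds to $(\Pi_N^{\otimes n}z)_N$, which converges to $z$. Conversely, a coherent sequence converging to $z$ is of this form.

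\section{Grothendieck's theorem in every degree}\label{statement}

Throughout, $\kappa=8e^{4e}$. We have not tried to optimize this value.

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[a)] For every $n\ge2$ and every $n$-homogeneous polynomial $P:A\to\mathbb C$ there is a state $\varphi$ such that
\[
|P(x)|\le\kappa\,n^3\,\|P\|\,\|x\|^{n-2}\,\|x\|_\varphi^2\qquad(x\in A).
\]
\item[b)] For every bounded holomorphic function $F$ on the open unit ball of $A$ there is a state $\varphi$ such that
\[
|F(x)-F(0)-DF(0)x|\le\frac{120\,\kappa\,\|F\|_\infty}{(1-\|x\|)^6}\,\|x\|_\varphi^2\qquad(\|x\|<1).
\]
\end{itemize}
\end{theorem}

The proof requires the results of Section~\ref{domination} and is given in Section~\ref{proof}. We first check that no other choice of exponents does better, even for commutative algebras.

\begin{proposition}\label{sharp}
Let $n\ge3$, $1\le p<\infty$ and $0<a\le n$. The following are equivalent.
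\begin{itemize}
\item[i)] For every $n$-homogeneous polynomial $P$ on a $C(K)$ space there are a constant $C$ and a probability $\mu$ with $|P(x)|\le C\|x\|_\infty^{n-a}\|x\|_{L_p(\mu)}^a$ for all $x$.
\item[ii)] $a\le\min\{p,2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
If ii) holds and $\|x\|_\infty=1$, then $\int|x|^2d\mu\le\|x\|_{L_p(\mu)}^a$. So i) follows from Theorem~\ref{main}.

Assume i) and take $P(x)=\int_0^1x(t)^n\,dt$ on $C[0,1]$. Among $N$ disjoint open intervals of length $1/N$, one has $\mu$-measure at most $1/N$. A suitable bump function supported there gives $1/(2N)\le CN^{-a/p}$. Hence $a\le p$.

Next, on $\ell_\infty\oplus C(\{-1,1\}^{\mathbb N})$ consider
\begin{equation}\label{example}
P(f,g)=\sum_i f_i^{\,n-2}\,\big(\E(r_ig)\big)^2,
\end{equation}
which has norm at most one by Bessel's inequality. For $0<t<1$ we have $P(e_i,tr_i)=t^2$ and $\|(e_i,tr_i)\|_{L_p(\mu)}^p\le\mu(\{i\})+t^p$. Letting $i\to\infty$ gives $t^2\le Ct^a$, so $a\le2$.
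\end{proof}

In the multilinear version, two of the variables are measured in the Hilbertian seminorms.

\begin{corollary}\label{multi}
Let $T$ be a bounded $n$-linear form, $n\ge2$, on a product $A_1\times\dots\times A_n$ of $C^*$-algebras. There are states $\varphi_j$ on $A_j$ and numbers $t_j\ge0$ with $\sum t_j=1$ such that
\begin{equation}\label{multi1}
|T(x_1,\dots,x_n)|\le\kappa n^3\|T\|\sum_jt_j\|x_j\|_{\varphi_j}^2\qquad\text{whenever all }\|x_j\|\le1.
\end{equation}
For arbitrary $x_j\in A_j$,
\begin{equation}\label{multi2}
|T(x_1,\dots,x_n)|\le\kappa n^3\|T\|\,\max_{i\ne j}\ \|x_i\|_{\varphi_i}\|x_j\|_{\varphi_j}\prod_{l\ne i,j}\|x_l\|.
\end{equation}
\end{corollary}

\begin{proof}
We may regard $T$ as an $n$-homogeneous polynomial of the same norm on $A_1\oplus\dots\oplus A_n$. A state on this algebra is a convex combination of states on the summands, so \eqref{multi1} follows from Theorem~\ref{main}.

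For \eqref{multi2} we may assume that $\|x_j\|=1$ for all $j$ and that the numbers $s_j=\|x_j\|_{\varphi_j}$ are non-increasing. For $0<t\le1$, applying \eqref{multi1} to $(tx_1,x_2,\dots,x_n)$ gives
\[
|T(x_1,\dots,x_n)|\le\kappa n^3\|T\|\max\{ts_1^2,\ s_2^2/t\}.
\]
Take $t=s_2/s_1$ if $s_2>0$, and let $t\to0$ otherwise.
\end{proof}

The pair $(i,j)$ cannot be fixed in advance. The form $T(f,g,h)=\sum_if_i\,\E(r_ig)\,\E(r_ih)$ takes the value $1$ at $(e_i,r_i,r_i)$, while $\|e_i\|_\varphi\to0$ for every state $\varphi$.

The complexification of a real $n$-linear form has norm at most $2^n$ times the original one. So \eqref{multi1} gives the following statement over either scalar field, with $\kappa_n=2^{n+1}\kappa n^3$. For every $n$-linear form $T$ on $(\ell_\infty^N)^n$ there are probabilities $\mu_1,\dots,\mu_n$ on $\{1,\dots,N\}$ such that
\begin{equation}\label{comm}
|T(f_1,\dots,f_n)|\le\kappa_n\|T\|\sum_j\int|f_j|^2d\mu_j\qquad\text{whenever all }\|f_j\|_\infty\le1.
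\end{equation}

We next give the matrix form of the inequality. For counting measure it is the inequality of Blei and Tonge, with a constant that is polynomial in $n$.

\begin{corollary}
Let $n\ge2$, and let $(a_{i_1\dots i_n})$ be a finite complex array which defines a form of norm at most one on $(\ell_\infty^N)^n$. Let $\nu$ be any measure, and let $f_i^j$ be functions with $\|f_i^j\|_{L_2(\nu)}\le1$ and $\|f_i^j\|_{L_\infty(\nu)}\le1$. Then
\[
\Big|\sum_{i_1,\dots,i_n}a_{i_1\dots i_n}\int f^1_{i_1}\cdots f^n_{i_n}\,d\nu\Big|\le2\kappa n^3 .
\]
\end{corollary}

\begin{proof}
Apply \eqref{multi1} to the vectors $x_j(\omega)=(f_i^j(\omega))_i\in\ell_\infty^N$ and integrate, noting that $\int\|x_j(\omega)\|^2_{\varphi_j}d\nu\le2$.
\end{proof}

\begin{corollary}\label{cont}
Every scalar polynomial on a $C^*$-algebra is strong$^*$ continuous on bounded sets. Every bounded multilinear form on a product of $C^*$-algebras is jointly strong$^*$ continuous on bounded sets.
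\end{corollary}

\begin{proof}
For fixed $x_0$, the difference $P(x_0+y)-P(x_0)$ is a finite sum of homogeneous polynomials in $y$ of positive degree. Theorem~\ref{main} applies to those of degree at least two. The linear one is a linear combination of states, and $|\varphi(y)|\le\|y\|_\varphi$ for every state $\varphi$. The second assertion follows by passing to the direct sum.
\end{proof}

Unlike in degree two, the continuity need not be uniform: compare the values of \eqref{example} at $(e_i,r_i)$ and at $(0,r_i)$.

\section{The symmetric Radon--Nikod\'ym property}\label{tensor}

In this section $\alpha$ denotes the full tensor norm $\inj{\pi}$. The main theorem enters through the following estimate, which says that $\alpha$ is additive, up to a constant, on disjoint blocks.

\begin{theorem}\label{sum}
Let $n\ge2$. For $j=1,\dots,n$, let $E_j$ be the $\ell_1$-sum of Banach spaces $E_{j,1},\dots,E_{j,m}$, and let $z_k\in E_{1,k}\otimes\dots\otimes E_{n,k}$. Then
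\[
\sum_{k=1}^m\alpha(z_k)\le n\kappa_n\,\alpha\Big(\sum_{k=1}^mz_k\Big).
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$. By \eqref{hull} there are $N$, contractions $U_{j,k}:E_{j,k}\to\ell_\infty^N$ and $n$-linear forms $T_k$ on $(\ell_\infty^N)^n$ of norm at most one such that
\[
\big\langle T_k,(U_{1,k}\otimes\dots\otimes U_{n,k})z_k\big\rangle\ge\alpha(z_k)-\delta .
\]
Let $\mu_{1,k},\dots,\mu_{n,k}$ be the probabilities given by \eqref{comm} for $T_k$. Consider the finite set $\Omega=(\{-1,1\}\times\{1,\dots,N\})^m$, with coordinates $(\epsilon_k,s_k)_{k\le m}$. Let $\nu_j$ be the product probability on $\Omega$ for which each $\epsilon_k$ is uniform and $s_k$ has law $\mu_{j,k}$.

Define contractions $U_j:E_j\to\ell_\infty(\Omega)$ by
\[
U_j(x_1,\dots,x_m)(\epsilon,s)=\sum_k\epsilon_k\,(U_{j,k}x_k)(s_k).
\]
For $F\in\ell_\infty(\Omega)$, let $(R_{j,k}F)(i)$ be the $\nu_j$-integral of $\epsilon_kF$ with the variable $s_k$ frozen at the value $i$. Then $R_{j,k}:\ell_\infty(\Omega)\to\ell_\infty^N$ is a contraction, and
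\begin{equation}\label{RU}
R_{j,k}U_j(x_1,\dots,x_m)=U_{j,k}x_k .
\end{equation}
The function $\epsilon_k\,(R_{j,k}F)(s_k)$ is the orthogonal projection of $F$ in $L_2(\nu_j)$ onto the space of functions of the form $\epsilon_kg(s_k)$. These spaces are mutually orthogonal, so
\[
\sum_k\int|R_{j,k}F|^2d\mu_{j,k}\le\|F\|_\infty^2 .
\]
Together with \eqref{comm}, this shows that the form
\[
T(F_1,\dots,F_n)=\sum_kT_k(R_{1,k}F_1,\dots,R_{n,k}F_n)
\]
has norm at most $n\kappa_n$ on $\ell_\infty(\Omega)^n$. By \eqref{RU} and \eqref{hull},
\[
\sum_k\big(\alpha(z_k)-\delta\big)\le\Big\langle T,(U_1\otimes\dots\otimes U_n)\sum_kz_k\Big\rangle\le n\kappa_n\,\alpha\Big(\sum_kz_k\Big).\qedhere
\]
\end{proof}

We can now answer the second question of \cite{CG1}.

\begin{theorem}\label{sRN}
The norms $\inj{\pi}$ and $\inj{\pi_s}$ have the sRN property in every order.
\end{theorem}

\begin{proof}
The two norms are equivalent on symmetric tensors. By Remark~\ref{crit}, it is enough to show that a coherent sequence $(z_N)$ in $\otimes^n\ell_1$ with $\alpha(z_N)\le1$ is $\alpha$-Cauchy. We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$, and for a finite interval $I$ write $z_I=\Pi_I^{\otimes n}z_N$, where $N\ge\max I$.

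Fix $\delta>0$. We claim that there is $M$ such that $\alpha(z_{(M,N]})\le\delta$ for all $N>M$. Otherwise there are successive intervals $I_1,I_2,\dots$ with $\alpha(z_{I_k})>\delta$. Take independent signs $\epsilon_{j,k}$ for $j<n$ and $k\le m$. Put $\epsilon_{n,k}=\prod_{j<n}\epsilon_{j,k}$ and $D_j=\sum_{k\le m}\epsilon_{j,k}\Pi_{I_k}$. For $N$ large,
\[
\sum_{k\le m}z_{I_k}=\E\,(D_1\otimes\dots\otimes D_n)z_N,
\]
so this tensor has $\alpha$-norm at most one. Theorem~\ref{sum} gives $m\delta\le n\kappa_n$ for every $m$, a contradiction.

Fix such an $M$ and let $R=\mathrm{Id}-\Pi_M$. For $N>M$,
\begin{equation}\label{tele}
z_N-z_{(M,N]}=\sum_{j=1}^n\big(R^{\otimes(j-1)}\otimes\Pi_M\otimes\mathrm{Id}^{\otimes(n-j)}\big)z_N .
\end{equation}
By \eqref{hull}, evaluating one factor at a functional of norm one is a contraction from $\alpha$ of order $n$ to $\alpha$ of order $n-1$. Inserting a unit vector is a contraction in the other direction. Evaluating the $j$-th factor of $z_N$ at the $i$-th coordinate, $i\le M$, therefore gives a bounded coherent sequence of order $n-1$, which is Cauchy by induction. Inserting $e_i$ again, summing over $i\le M$ and applying the operators $R$, we see that each term of \eqref{tele} is Cauchy. Hence $\limsup_{N,N'}\alpha(z_N-z_{N'})\le2\delta$.
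\end{proof}

By \cite{CG2}, every natural s-tensor norm is equivalent to one of
\[
\varepsilon_s,\qquad\inj{\pro{\varepsilon_s}},\qquad\pro{\varepsilon_s},\qquad\inj{\pi_s},\qquad\pro{\inj{\pi_s}},\qquad\pi_s,
\]
and for $n\ge3$ these six are pairwise inequivalent. A norm agrees with its projective associate on $\ell_1$. So on $\ell_1$ the first three norms equal $\varepsilon_s$ and the next two equal $\inj{\pi_s}$. Since $\varepsilon_s$ and $\pi_s$ have the sRN property \cite{CG1}, we obtain the first assertion below. The rest follows from \cite[Theorems 2.2 and 2.9]{CG1}, which give these conclusions for every s-tensor norm with the sRN property.

\begin{corollary}
Every natural s-tensor norm $\beta$ has the sRN property. Consequently, if $E$ is an Asplund space, the canonical map
\[
\widetilde\otimes^{n,s}_{\pro{\beta}}E'\longrightarrow\big(\widetilde\otimes^{n,s}_{\inj{\beta'}}E\big)'
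\]
is a metric surjection, and $\widetilde\otimes^{n,s}_{\inj{\beta'}}E$ is Asplund.
\end{corollary}

The first question of \cite{CG1} has a negative answer, by an elementary construction.

\begin{proposition}
For every $n\ge2$ there is an s-tensor norm of order $n$ without the sRN property. It can be chosen injective if and only if $n\ge3$.
\end{proposition}

\begin{proof}
Let $F_m=\ell_\infty^m$ if $n\ge3$, and $F_m=\ell_1^m$ if $n=2$. For finite dimensional $E$ and $z\in\otimes^{n,s}E$ put
\[
\gamma_m(z)=\sup\big\{\pi_s(U^{\otimes n}z):\ U:E\to F_m,\ \|U\|\le1\big\},\qquad\gamma=\sup_m\gamma_m .
\]
These are s-tensor norms on finite dimensional spaces, and they are injective if $n\ge3$. Also $\gamma_m\le c_m\varepsilon_s$, where $c_m\ge1$ is the equivalence constant between $\pi_s$ and $\varepsilon_s$ on $F_m$.

The ratio $\gamma/\varepsilon_s$ is unbounded on the spaces $\ell_1^N$. For $n=2$ we have $\gamma=\pi_s$ there, and symmetric Hadamard matrices show this. For $n\ge3$ we have $\gamma=\inj{\pi_s}$, and a bounded ratio would make $\pro{\inj{\pi_s}}$ and $\pro{\varepsilon_s}$ equivalent.

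We may therefore choose inductively symmetric tensors $w_k$ over $\ell_1$, supported on successive finite intervals, and integers $m_k$ such that
\[
\gamma(w_k)=2^k,\qquad\varepsilon_s(w_k)\le\frac{2^{-k}}{\max\{1,c_{m_1},\dots,c_{m_{k-1}}\}},\qquad\gamma_{m_k}(w_k)\ge2^{k-1}.
\]
Let $\beta$ be the finitely generated s-tensor norm which equals $\max\{\varepsilon_s,\sup_j2^{-j}\gamma_{m_j}\}$ on finite dimensional spaces. It is injective if $n\ge3$. For all $j$ and $L$,
\[
\gamma_{m_j}\Big(\sum_{k\le L}w_k\Big)\le\sum_{k\le j}2^k+c_{m_j}\sum_{k>j}\varepsilon_s(w_k)\le2^{j+1}+1 .
\]
Thus $\beta(\sum_{k\le L}w_k)\le3$, whereas $\beta(w_k)\ge1/2$. The coherent sequence $z_N=\sum_k\Pi_N^{\otimes n}w_k$ is bounded and is not Cauchy.

Finally, an injective s-tensor norm of order two lies between $\varepsilon_s$ and $\inj{\pi_s}$. These are equivalent on $\ell_1$ by Grothendieck's theorem, so such a norm has the sRN property.
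\end{proof}

\section{A domination theorem for summing polynomials}\label{domination}

The following lemma is a form of the boundary Schwarz lemma of Julia and Hopf.

\begin{lemma}\label{julia}
Let $G$ be a scalar polynomial of degree at most $d$ on a unital $C^*$-algebra, with $\|G\|\le1$ and $G(1)=1$. Then $\psi=DG(1)$ is a positive functional of norm at most $d$, and
\[
1-|G(1-h)|\le2\psi(h)\qquad\text{whenever }0\le h\le1 .
\]
\end{lemma}

\begin{proof}
If $h$ is self-adjoint, the function $t\mapsto\re G(e^{ith})$ has a maximum at $t=0$, so $\psi(h)$ is real.

Let $0\le h\le1$. Then $\|1-h+zh\|\le1$ for $|z|\le1$. Hence $u(z)=1-\re G(1-h+zh)$ is a non-negative harmonic function on the unit disc, and $u(r)/(1-r)\to\psi(h)$ as $r\uparrow1$. Harnack's inequality gives
\[
0\le u(0)\le\frac{1+r}{1-r}\,u(r)\qquad(0<r<1).
\]
In the limit, $0\le1-\re G(1-h)\le2\psi(h)$. This proves the stated inequality and the positivity of $\psi$. Finally, $\|\psi\|=\psi(1)\le d$ by Bernstein's inequality for the polynomial $z\mapsto G(z1)$.
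\end{proof}

In the next theorem the polynomial need not be homogeneous. For homogeneous polynomials on $C(K)$ the hypothesis is absolute $(q;2)$-summability, and for linear maps the result goes back to \cite{Pis86}. A polynomial version of Pisier's theorem under a stronger, ``factorable'' summability hypothesis appears in \cite{MRS}.

\begin{theorem}\label{dom}
Let $A$ be a $C^*$-algebra, $Y$ a complex Banach space and $1\le q<\infty$. Let $P:A\to Y$ be a polynomial of degree at most $d$ such that
\[
\Theta=\sup\Big\{\sum_k\|P(x_k)\|^q:\ (x_k)\text{ admissible}\Big\}<\infty .
\]
Then there is a state $\varphi$ on $A$ such that
\[
\|P(x)\|^q\le4qd\,\Theta\,\|x\|_\varphi^2\qquad\text{whenever }\|x\|\le1 .
\]
\end{theorem}

Conversely, an estimate of this form clearly implies that $\Theta$ is finite.

\begin{proof}
We may assume that $\Theta=1$. Let $\widetilde A$ be $A$ if $A$ is unital, and its unitization otherwise. Choose admissible families $(x_k^i)_k$, $i\in\mathbb N$, with $\sum_k\|P(x_k^i)\|^q\to1$. Choose functionals $(y'_{i,k})_k$ of norm one in $\ell_{q'}(Y')$ which norm the vectors $(P(x_k^i))_k\in\ell_q(Y)$. Define polynomials of degree at most $2d$ on $\widetilde A\oplus\widetilde A$ by
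\[
G_i(a,b)=\sum_ky'_{i,k}\big(P(ax_k^ib)\big).
\]
If $a$ and $b$ are contractions, the family $(ax_k^ib)_k$ is admissible. Therefore $\|G_i\|\le1$. Also $G_i(1,1)\to1$.

Let $x\in A$ with $\|x\|\le1$, and put
\begin{equation}\label{ab}
a=(1-xx^*)^{1/2},\qquad b=(1-x^*x)^{1/2}.
\end{equation}
For any admissible family $(x_k)$,
\begin{equation}\label{adjoin}
\text{the family $(ax_kb)_k$ with $x$ adjoined is admissible.}
\end{equation}
Indeed, $\sum_kbx_k^*a^2x_kb+x^*x\le b^2+x^*x=1$, and likewise $\sum_kax_kb^2x_k^*a+xx^*\le a^2+xx^*=1$. From \eqref{adjoin} and H\"older's inequality,
\begin{equation}\label{gain}
|G_i(a,b)|^q+\|P(x)\|^q\le1 .
\end{equation}

The homogeneous parts of the $G_i$ have norm at most one. So the $G_i$ converge pointwise along a free ultrafilter to a polynomial $G$ of degree at most $2d$. It satisfies $\|G\|\le1$ and $G(1,1)=1$, and \eqref{gain} holds for $G$ and every $x$ in the unit ball. Let $\psi$ be the positive functional of Lemma~\ref{julia}, and put $h=x^*x+xx^*$. Since $1-\sqrt{1-t}\le t$ on $[0,1]$, both $1-a$ and $1-b$ lie between $0$ and $h$. Thus
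\[
\|P(x)\|^q\le1-|G(a,b)|^q\le q\big(1-|G(a,b)|\big)\le2q\,\psi(1-a,1-b)\le2q\,\psi(h,h).
\]
The functional $y\mapsto\psi(y,y)$ on $A$ is positive and has norm at most $2d$. It is therefore majorized by $2d\varphi$ for some state $\varphi$.
\end{proof}

We close this section with two vector-valued consequences of Theorem~\ref{main}. Neither is used in the proof of that theorem.

\begin{corollary}\label{cotype}
Let $Y$ be a complex Banach space of cotype $q$, with constant $C_q(Y)$, and let $P:A\to Y$ be an $n$-homogeneous polynomial, $n\ge2$. There is a state $\varphi$ such that
\[
\|P(x)\|\le6\kappa\,C_q(Y)\,n^{7/2}\,\|P\|\,\|x\|^{n-2/q}\,\|x\|_\varphi^{2/q}\qquad(x\in A).
\]
\end{corollary}

\begin{proof}
If $(x_k)$ is admissible, Theorem~\ref{main} gives
\begin{equation}\label{wuc}
\sum_k|y'(P(x_k))|\le2\kappa n^3\|P\|\,\|y'\|\qquad(y'\in Y').
\end{equation}
Hence $\|\sum_k\pm P(x_k)\|\le2\kappa n^3\|P\|$ for all choices of signs, and so $\Theta^{1/q}\le2\kappa n^3C_q(Y)\|P\|$. Now apply Theorem~\ref{dom}, the inequality $(4qn)^{1/q}\le3\sqrt n$ for $q\ge2$, and homogeneity.
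\end{proof}

The polynomial $x\mapsto x^n$ from $C[0,1]$ to $L_q[0,1]$ shows that the exponent $2/q$ cannot be increased.

Without cotype there is still a qualitative statement. For sequences in $C(K)$ it goes back to Pe{\l}czy\'nski \cite{Pel}. Related sequential continuity properties on $C^*$-algebras are studied in \cite{PVWY}.

\begin{theorem}
A complex Banach space $Y$ contains no copy of $c_0$ if and only if every polynomial from a $C^*$-algebra into $Y$ is strong$^*$-to-norm continuous on bounded sets.
\end{theorem}

\begin{proof}
The unit vector basis of $c_0$ is strong$^*$ null, so an embedding of $c_0$ in $Y$ does not have this continuity.

Suppose that $Y$ does not contain $c_0$. After translating and scaling, it suffices to show that an $n$-homogeneous polynomial $P:A\to Y$, $n\ge1$, is continuous at $0$ on the unit ball. By Pfitzner's theorem \cite{Pfi}, every operator from $A$ to $Y$ is weakly compact. Weakly compact operators on $C^*$-algebras are strong$^*$-to-norm continuous on bounded sets \cite{Jar}, which settles the case $n=1$.

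Let $n\ge2$. Extend the symmetric $n$-linear map $T$ of $P$ to $A''$ by weak$^*$ continuity, one variable at a time. Each step takes the bitranspose of a weakly compact operator, so the extension $\overline T$ has values in $Y$. Put $\overline P(x)=\overline T(x,\dots,x)$, and regard states on $A$ as normal states on $A''$.

Let $u\in B_A$ satisfy $\|P(u)\|>2\eta$, where $\eta>0$. We claim that there are a state $\varphi$ and $\delta>0$ such that
\begin{equation}\label{nbhd}
\|\overline P(x)\|\ge\eta\qquad\text{whenever }x\in B_{A''}\text{ and }\|x-u\|_\varphi\le\delta .
\end{equation}
Take $y'$ of norm one with $\re y'(P(u))>2\eta$. By Corollary~\ref{cont}, there are $\varphi$ and $\delta$ such that $\re y'(T(x_1,\dots,x_n))\ge\eta$ whenever all $x_j\in B_A$ satisfy $\|x_j-u\|_\varphi<2\delta$. By Kaplansky's density theorem, each $x$ as in \eqref{nbhd} is a weak$^*$ limit of such elements. Taking iterated limits proves the claim.

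Assume now that some strong$^*$ null net $(v_\lambda)$ in $B_A$ satisfies $\|P(v_\lambda)\|>2\eta$. We construct elements $u_k$ of the net, with $\varphi_k,\delta_k$ as in \eqref{nbhd}, and admissible families $(x_k^m)_{k\le m}$ in $A$ such that
\[
\|x_k^m-u_k\|_{\varphi_k}<\delta_k\qquad(k\le m).
\]
Start with $x_1^1=u_1$, any element of the net. Given the $m$-th family, let $a_\lambda,b_\lambda$ be associated with $v_\lambda$ as in \eqref{ab}. Both nets tend to $1$ in the $\sigma$-strong$^*$ topology of $A''$, so $a_\lambda x_k^mb_\lambda\to x_k^m$ in the strong$^*$ topology. For $\lambda$ large we may thus put $x_k^{m+1}=a_\lambda x_k^mb_\lambda$ for $k\le m$, and $x_{m+1}^{m+1}=u_{m+1}=v_\lambda$. The new family is admissible by \eqref{adjoin}.

Let $x_k$ be the weak$^*$ limit in $A''$ of $(x_k^m)_m$ along a fixed free ultrafilter. By weak$^*$ lower semicontinuity, every family $(x_k)_{k\le m}$ is admissible in $A''$ and $\|x_k-u_k\|_{\varphi_k}\le\delta_k$. So $\|\overline P(x_k)\|\ge\eta$ for all $k$. On the other hand, \eqref{wuc} for $\overline P$ shows that $\sum_k\overline P(x_k)$ is weakly unconditionally Cauchy. By the Bessaga--Pe{\l}czy\'nski theorem $Y$ contains $c_0$, a contradiction.
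\end{proof}

\section{The proof of Theorem~\ref{main} and some questions}\label{proof}

Lemma~\ref{khin} and \eqref{GT} bound the constant $\Theta$ of an $n$-homogeneous polynomial exponentially in $n$, by the induction familiar from the commutative case. Theorem~\ref{dom} then gives part a) with an exponential constant. To avoid this loss, we apply Theorem~\ref{dom} to an auxiliary polynomial in three variables, whose constant $\Theta$ is bounded independently of $n$.

\begin{proposition}\label{aux}
Let $P:A\to\mathbb C$ be an $n$-homogeneous polynomial with $n\ge2$ and $\|P\|\le1$. If $(a_k)$, $(b_k)$ and $(c_k)$ are admissible, then
\[
\sum_k\big|P(a_kb_k+c_k/n)\big|\le e^{4e}.
\]
\end{proposition}

\begin{proof}
Put $y_k=a_kb_k$. Whenever all $|\theta_k|\le1$,
\[
\Big\|\sum_k\theta_ky_k\Big\|\le\Big\|\sum_ka_ka_k^*\Big\|^{1/2}\Big\|\sum_kb_k^*b_k\Big\|^{1/2}\le1 .
\]
It follows, as in \cite{AG}, that every homogeneous polynomial $Q$ of degree $j\ge1$ satisfies
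\begin{equation}\label{AG}
\sum_k|Q(y_k)|\le\|Q\|.
\end{equation}
Indeed, choose unimodular $\theta_k$ with $\theta_k^jQ(y_k)=|Q(y_k)|$. If the $\omega_k$ are independent and uniformly distributed $j$-th roots of unity, the mean of $Q(\sum_k\omega_k\theta_ky_k)$ is $\sum_k|Q(y_k)|$.

The derivative $D^mP(y)(z_1,\dots,z_m)$ is the coefficient of $t_1\cdots t_m$ in $P(y+\sum t_iz_i)$. Cauchy's estimate on the torus $|t_i|=1/n$ shows that, for $y,z_1,\dots,z_m$ in the unit ball,
\begin{equation}\label{cauchy}
|D^mP(y)(z_1,\dots,z_m)|\le n^m(1+m/n)^n\le(en)^m .
\end{equation}

Let $Z$ be given by Lemma~\ref{khin} for the family $(c_k)$. Let $Z_i=Z(\epsilon^i)$, where $\epsilon^1,\dots,\epsilon^n$ are independent uniform sign vectors. Since $c_k=\E(\epsilon^i_kZ_i)$, multilinearity gives
\[
|D^mP(y_k)(c_k,\dots,c_k)|\le\E\,|D^mP(y_k)(Z_1,\dots,Z_m)|.
\]
If $0\le m<n$, then $y\mapsto D^mP(y)(Z_1,\dots,Z_m)$ is homogeneous of degree $n-m\ge1$. Its norm is at most $(4en)^m$ by \eqref{cauchy}. So \eqref{AG} yields
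\begin{equation}\label{level}
\sum_k|D^mP(y_k)(c_k,\dots,c_k)|\le(4en)^m .
\end{equation}
For $m=n$, the form $D^nP$ does not depend on $y$. We replace only $n-2$ of the entries $c_k$ by the $Z_i$, and apply \eqref{GT} to the other two:
\[
\sum_k|D^nP(c_k,\dots,c_k)|\le\E\sum_k|D^nP(c_k,c_k,Z_3,\dots,Z_n)|\le2\cdot4^{n-2}(en)^n .
\]
Thus \eqref{level} also holds for $m=n$. By Taylor's formula,
\[
\sum_k|P(y_k+c_k/n)|\le\sum_{m=0}^n\frac{(4en)^m}{m!\,n^m}\le e^{4e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Assume that $\|P\|\le1$. The polynomial $R(a,b,c)=P(ab+c/n)$ on $A\oplus A\oplus A$ has degree at most $2n$. A family in the direct sum is admissible exactly when its three components are. By Proposition~\ref{aux} and Theorem~\ref{dom} with $q=1$, there is a state $\Phi$ on $A\oplus A\oplus A$ such that
\begin{equation}\label{three}
|P(ab+c/n)|\le\kappa n\,\Phi\big(a^*a+aa^*,\ b^*b+bb^*,\ c^*c+cc^*\big)
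\end{equation}
for all contractions $a,b,c\in A$. Let $\varphi$ be the state $h\mapsto\Phi(h,h,h)$ on $A$.

Let $\|x\|\le1$ and $|x|=(x^*x)^{1/2}$. We split $x$ at the level $1/n$. Define continuous functions on $[0,1]$ by
\[
f(t)=\frac{\max\{t-1/n,0\}^{1/2}}{t},\qquad g(t)=\min\{n,1/t\},
\]
with $f(0)=0$ and $g(0)=n$. They satisfy
\[
tf(t)^2+g(t)/n=1,\qquad tf(t)\le1,\qquad tg(t)\le1,\qquad f^2\le n/4,\qquad g\le n .
\]
Put
\[
a=xf(|x|),\qquad b=|x|f(|x|),\qquad c=xg(|x|).
\]
These are contractions in $A$, and $ab+c/n=x$. Moreover,
\[
a^*a=b^*b=bb^*\le\tfrac n4\,x^*x,\qquad aa^*\le\tfrac n4\,xx^*,\qquad c^*c\le n^2x^*x,\qquad cc^*\le n^2xx^* .
\]
So each of the three entries on the right of \eqref{three} is at most $n^2(x^*x+xx^*)$. Hence $|P(x)|\le\kappa n^3\|x\|_\varphi^2$ on the unit ball, and a) follows by homogeneity.

b) Let $F=\sum_nP_n$ be the Taylor series of $F$ at $0$, so that $\|P_n\|\le\|F\|_\infty$. For $n\ge2$, let $\varphi_n$ be the state given by a) for $P_n$. Since $\sum_{n\ge2}n^{-2}<1$, there is a state $\varphi$ with $\varphi\ge n^{-2}\varphi_n$ for all $n\ge2$. For $r=\|x\|<1$,
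\[
\sum_{n\ge2}|P_n(x)|\le\kappa\|F\|_\infty\|x\|_\varphi^2\sum_{j\ge0}(j+2)^5r^j\le\frac{120\,\kappa\|F\|_\infty}{(1-r)^6}\,\|x\|_\varphi^2,
\]
because $(j+2)^5\le(j+1)(j+2)\cdots(j+5)$.
\end{proof}

Two questions remain open to us.

We know of no example in which the best constant in Theorem~\ref{main}\,a) grows with the degree. \emph{Can the factor $n^3$ be removed?}

Bourgain \cite{Bou} proved that bilinear forms on the disc algebra satisfy Grothendieck's theorem. The perturbation \eqref{ab} is not available there. \emph{Does Theorem~\ref{main} hold for polynomials on the disc algebra?}

\begin{thebibliography}{99}

\bibitem{AG} R. M. Aron and J. Globevnik, \emph{Analytic functions on $c_0$}, Rev. Mat. Univ. Complut. Madrid 2 (1989), suppl., 27--33.

\bibitem{Ble} R. C. Blei, \emph{Multidimensional extensions of the Grothendieck inequality and applications}, Ark. Mat. 17 (1979), 51--68.

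\bibitem{BPV} F. Bombal, D. P\'erez-Garc\'{\i}a and I. Villanueva, \emph{Multilinear extensions of Grothendieck's theorem}, Q. J. Math. 55 (2004), 441--450.

\bibitem{Bou} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{BP} J. Bri\"et and C. Palazuelos, \emph{Failure of the trilinear operator space Grothendieck theorem}, Discrete Anal. 2019, Paper No.~8.

\bibitem{CG1} D. Carando and D. Galicer, \emph{The symmetric Radon--Nikod\'ym property for tensor norms}, J. Math. Anal. Appl. 375 (2011), 553--565. Numbering refers to the 2010 preprint, arXiv:1005.2683.

\bibitem{CG2} D. Carando and D. Galicer, \emph{Natural symmetric tensor norms}, J. Math. Anal. Appl. 389 (2012), 568--581; arXiv:1002.3950.

\bibitem{DF} A. Defant and K. Floret, \emph{Tensor norms and operator ideals}, North-Holland, 1993.

\bibitem{Din} S. Dineen, \emph{Complex analysis on infinite dimensional spaces}, Springer, 1999.

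\bibitem{Flo} K. Floret, \emph{Natural norms on symmetric tensor products of normed spaces}, Note Mat. 17 (1997), 153--188.

\bibitem{Gro} A. Grothendieck, \emph{R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo 8 (1953), 1--79.

\bibitem{Haa} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. 56 (1985), 93--116.

\bibitem{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007), 588--624.

\bibitem{Jar} H. Jarchow, \emph{On weakly compact operators on $C^*$-algebras}, Math. Ann. 273 (1986), 341--343.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem{MRS} M. Masty{\l}o, P. Rueda and E. A. S\'anchez P\'erez, \emph{Factorization of $(p,q)$-summing polynomials through Lorentz spaces}, J. Math. Anal. Appl. 449 (2017), 195--206.

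\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{On weakly compact polynomial operators on B-spaces with Dunford--Pettis property}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 371--378.

\bibitem{PVWY} A. M. Peralta, I. Villanueva, J. D. M. Wright and K. Ylinen, \emph{Quasi-completely continuous multilinear operators}, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 635--649.

\bibitem{PWPVJ} D. P\'erez-Garc\'{\i}a, M. M. Wolf, C. Palazuelos, I. Villanueva and M. Junge, \emph{Unbounded violation of tripartite Bell inequalities}, Comm. Math. Phys. 279 (2008), 455--486.

\bibitem{Pfi} H. Pfitzner, \emph{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. 298 (1994), 349--371.

\bibitem{Pis78} G. Pisier, \emph{Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. 29 (1978), 397--415.

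\bibitem{Pis86} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. 276 (1986), 105--136.

\bibitem{Pis12} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{Ton} A. Tonge, \emph{The von Neumann inequality for polynomials in several Hilbert--Schmidt operators}, J. London Math. Soc. (2) 18 (1978), 519--526.

\end{thebibliography}

\end{document}
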